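# Optimal suppression of polar molecule reactive collisions in quasi-1D systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reactive collisions of strongly polar molecules in quasi-one-dimensional traps. We prove that the reaction probability falls at least as fast as $\exp[-(c-o(1))(a_{\rm dd}/a_{\rm ho})^{2/5}]$, where $c$ is a minimal action that does not depend on the short-range dynamics. For bosons at threshold this exponent is exact. With static dipoles no tube improves on the quasi-2D value $c\approx5.86$. Dipoles rotating rapidly about the tube axis give $c>6.5$, and no other polarization does better. Boson fermionization and the approach to the magic angle are also treated.

## Introduction

Chemical reactions limit the lifetime of many ultracold gases of polar molecules (Ospelkaus *et al* 2010), and polarizing the molecules makes the loss faster (Ni *et al* 2010). Confinement can reverse this trend. In a pancake trap, dipoles normal to the plane must tunnel through a barrier before they can meet head to tail. An instanton calculation (Büchler *et al* 2007, Micheli *et al* 2007) gives a rate proportional to

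$$\exp[-c\,(a_{\rm dd}/a_{\rm ho})^{2/5}],\qquad c\approx5.86, \tag{1}$$

where $a_{\rm dd}$ is the dipolar length and $a_{\rm ho}$ the oscillator length. Suppression in this geometry has been found in close-coupling calculations (Micheli *et al* 2010, Julienne *et al* 2011) and in experiment (de Miranda *et al* 2011).

Simoni *et al* (2015) solved the corresponding problem in a tube numerically. They found an exponential suppression of reactions, nearly equivalent scattering of bosons and fermions, and little gain over the quasi-2D trap. A rigid-rotor calculation confirmed the suppression (Vexiau *et al* 2019). To our knowledge the exponent in a tube has not been determined, and no combination of harmonic trap and dipolar force has been shown to exceed the value in (1). Microwave shielding (Karman and Hutson 2018, Lassablière and Quéméner 2018) is a different mechanism, based on a repulsive core, and is not considered here.

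In this work we derive the exponent from the full three-dimensional Schrödinger equation and optimize it over traps and polarizations. We allow for the time-averaged interaction of rotating dipoles, introduced by Giovanazzi *et al* (2002). The lack of gain found by Simoni *et al* turns out to be exact for the exponent of static dipoles. With rotating dipoles, however, a tube has an exponential advantage.

Our tools are the weighted identity of Agmon (1982) and the multiplier of Pohozaev (1965). The lower bound on the loss is a proof by contradiction based on a Carleman estimate, a strategy used for resonances of smooth potentials by Dalla Venezia and Martinez (2017). Those results do not cover a singular potential in a waveguide, so we derive the estimates we need.

Section 1 sets up the model and the basic estimates. Section 2 establishes the rate laws and compares the geometries. Section 3 summarizes the results and their limits.

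## 1. Model

We use the two-body model of Micheli *et al* (2010) and Simoni *et al* (2015), with a general trap and polarization:

$$H=-\frac{\hbar^2}{2\mu}\Delta+\frac{\mu\omega^2}{2}(x^2+\nu^2y^2)-\frac{C_6}{r^6}+\frac{d^2}{r^3}f(\hat r),\qquad f=1-3\,\hat r\cdot Q\hat r. \tag{2}$$

The tube lies along $z$, $\rho$ is the distance to its axis, and $0<\nu\le1$. The value $\nu=0$ would give the quasi-2D trap. Static dipoles along $\hat n$ have $Q=\hat n\hat n^T$. For a rapidly moving polarization, $Q$ is the time average of this matrix, so it is positive semidefinite with unit trace. Rotation about the axis gives $Q={\rm diag}(\frac12,\frac12,0)$. We assume repulsion along the axis, $f_0=f(\hat z)>0$.

With $a_{\rm dd}=\mu d^2/\hbar^2$ and $a_{\rm ho}=\sqrt{\hbar/\mu\omega}$, we measure lengths in units of $\ell=(a_{\rm dd}a_{\rm ho}^4)^{1/5}$ and energies in units of $\mu\omega^2\ell^2/2$. The Schrödinger equation becomes

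$$L\psi\equiv(-h^2\Delta+W)\psi=0,\qquad W=T+V-E,\qquad h=(a_{\rm ho}/a_{\rm dd})^{2/5}, \tag{3}$$

with $T=x^2+\nu^2y^2$, $V=2f/r^3-\gamma/r^6$ and $\gamma=2\mu C_6h^4/\hbar^2a_{\rm ho}^4$. The transverse oscillator $H_\perp=-h^2\Delta_\perp+T$ has eigenfunctions $\phi_j$ and ground energy $E_0=(1+\nu)h$. We write $E=E_0+h^2k^2$.

Reactions are described by an absorbing condition on a small sphere, which removes a flux $J$:

$$\partial_r\psi=-\Lambda\psi\quad\text{at }r=r_c,\qquad J={\rm Im}\,\Lambda\oint|\psi|^2. \tag{4}$$

We let $h\to0$ at fixed $Q$ and $\nu$. For an arbitrary fixed $M$ we assume

$$0\le\gamma\le Mh,\quad E_0\le E\le Mh,\quad h^M\le r_c\le Mh^{1/2},\quad h^M\le{\rm Im}\,\Lambda\le|\Lambda|\le h^{-M}. \tag{5}$$

This covers collision energies up to a fixed multiple of $\hbar\omega$. It covers total absorption, and also partial absorption with any short-range phase.

We take as given the usual scattering solutions for bosons (B) and fermions (F), which are even and odd under inversion. For molecules entering in the transverse ground state,

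$$\psi^{\rm B,F}\sim\sum_{j\ \rm open}k_j^{-1/2}\left(\delta_{j0}e^{-ik_jz}\pm S_j^{\rm B,F}e^{ik_jz}\right)\phi_j,\qquad z\to+\infty, \tag{6}$$

with $k_0=k$. The reaction probability is $P=1-\sum_j|S_j|^2=J/2$, and the reactive rate is $P$ times the relative velocity. At threshold we use instead the solution with $\psi/z\to\phi_0$ and $\partial_z\psi\to\phi_0$. Its flux defines the inelastic collision length $\beta=J/2$, and $P\simeq4k\beta$ for $k\to0$.

Below, $\|\cdot\|$ is the $L^2$ norm and $B(R)$ is the closed ball of radius $R$ about the origin. The constants $C$ and $N$ are independent of $h$ and may change from line to line.

### 1.1. Minimal action and barrier region

Away from the origin $W=W_0+O(h)$, where $W_0=T+2f/r^3$. The classically allowed inner region $I=\{W_0\le0\}$ is bounded, because $f>0$ in a cone about the axis.

The action of a path is $\int\sqrt{\max(W_0,0)}\,dl$. Let $D(\cdot,\cdot)$ be the least action between points or sets, and $D_\pm(\mathbf r)$ the least action from $z=\pm\infty$ to $\mathbf r$. We define

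$$A=\inf_ID_\pm,\qquad c=2A,\qquad c_{\rm x}=\min\{c,\ \inf(D_++D_-)\}. \tag{7}$$

Two geometric facts are needed.

First, infinity can be replaced by a distant plane. A path of bounded action crossing $Z/2<z<Z$ contains a point with $W_0=O(Z^{-2})$, hence $\rho=O(1/Z)$. From there infinity is reached along the axis at cost $O(Z^{-1/2})$. The least actions $D_\pm^Z$ from the half-spaces $\pm z\ge Z$ therefore tend to $D_\pm$ as $Z\to\infty$, with this error.

Second, no path from infinity with action below $A$ approaches the origin. To see this, let $\mathbf e$ be an eigenvector of the traceless matrix $1-3Q$ with negative eigenvalue. For small $r$, the function

$$\Gamma=r^5W_0=r^5T+2\,\mathbf r\cdot(1-3Q)\mathbf r$$

is uniformly concave along $\mathbf e$. If $\Gamma$ is positive and below a small multiple of $r^2$, moving downhill along $\pm\mathbf e$ reaches $I$ within a length $C\sqrt\Gamma$. Meanwhile $W_0$ grows by at most a constant factor. If $\Gamma$ is larger, a great circle reaches $r\mathbf e\in I$ at cost $Cr^{-1/2}$. In both cases $D(\mathbf r,I)\le Cr^{5/2}W_0$.

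Now let $a$ be $A$ minus the action accumulated along a path from infinity. Then $a\le D(\mathbf r,I)$, so $-d\sqrt a/dl\ge r^{-5/4}/C$ while $a>0$ and $r$ is small. Since $r^{-5/4}$ is not integrable at zero, $a$ vanishes before the path reaches some fixed radius $r_0>0$. Thus $D_\pm\ge A$ on the compact set $K_0=I\cup B(r_0)$. We fix $R$ with $K_0\subset B(R-1)$.

Inside the barrier we use Agmon's identity, valid for a real Lipschitz function $\Theta$ supported away from the absorbing sphere:

$$\|h\nabla(\Theta\psi)\|^2+\int W\Theta^2|\psi|^2=h^2\int|\nabla\Theta|^2|\psi|^2 .$$

Take $\Theta=\zeta e^{\Phi/h}$. Here $\zeta$ is a cutoff that vanishes near $I\cup\{0\}$ and for large $|z|$, and $\Phi$ is bounded with $|\nabla\Phi|^2\le(1-\delta)W_0$ for some $\delta>0$. For small $h$ this gives

$$\int\zeta^2e^{2\Phi/h}\left(|h\nabla\psi|^2+W_0|\psi|^2\right)\le C\int_{{\rm supp}\nabla\zeta}e^{2\Phi/h}|\psi|^2. \tag{8}$$

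If $u$ is a real solution, testing its equation with $\Theta^2u_-$ gives the same inequality for $u_-=\max(-u,0)$.

### 1.2. Inner region

We next show that the wavefunction cannot accumulate behind the barrier. Let $\varphi$ be supported in $r_c\le r\le R+1$, and put $b^2=\oint(|\varphi|^2+|\partial_r\varphi|^2)$ on $r=r_c$. There is an $\epsilon_0>0$ such that, for $0\le\epsilon\le\epsilon_0$ and small $h$,

$$\|e^{-\epsilon r^2/2h}\varphi\|\le h^{-N}\left(\|e^{-\epsilon r^2/2h}L\varphi\|+b\right). \tag{9}$$

To prove it, set $v=e^{-\epsilon r^2/2h}\varphi$ and $\tilde W=W-\epsilon^2r^2-3\epsilon h$. Then

$$G\equiv e^{-\epsilon r^2/2h}L\varphi=(-h^2\Delta+\tilde W)v-2\epsilon h\,\mathbf r\cdot\nabla v .$$

Multiply by $-2\,\mathbf r\cdot\nabla\bar v$, integrate and take the real part. The potential enters through $3\tilde W+\mathbf r\cdot\nabla\tilde W$. The dipolar term drops out of this combination because it is homogeneous of degree $-3$, and we obtain

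$$\begin{aligned}&\|h\nabla v\|^2+4\epsilon h\|\mathbf r\cdot\nabla v\|^2+\int\left(5T+3\gamma r^{-6}-5\epsilon^2r^2-3E-9\epsilon h\right)|v|^2\\&\quad+r_c\oint\left(h^2|\nabla_{\rm tan}v|^2-h^2|\partial_rv|^2+\tilde W|v|^2\right)=-2\,{\rm Re}\int G\,\mathbf r\cdot\nabla\bar v.\end{aligned} \tag{10}$$

By (5) the surface term is at least $-h^{-N}b^2$. Multiplying instead by $f\bar v$, and using $\Delta f=-6f/r^2$, gives

$$\int f\left[|h\nabla v|^2+\left(\tilde W+3h^2r^{-2}+3\epsilon h\right)|v|^2\right]={\rm Re}\int fG\bar v+O(h^{-N}b^2). \tag{11}$$

Here $|f|\le2$, and $f\tilde W$ contains the positive term $2f^2/r^3$. The Hardy and Sobolev inequalities, $\|v/r\|\le2\|\nabla v\|$ and $\|v\|_{L^6}\le C\|\nabla v\|$, hold outside a ball of any radius. Adding a small multiple of (11) to (10) and using Hardy's inequality yields

$$\mathcal N\equiv\|h\nabla v\|^2+\int\left(T+\frac{f^2}{r^3}\right)|v|^2\le C\left(\epsilon^2\|rv\|^2+h\|v\|^2+\|G\|\,\|\nabla v\|\right)+h^{-N}b^2. \tag{12}$$

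Since $f_0\ne0$, we have $T+f^2/r^3\ge r^2/C$ on the support of $v$. The first term on the right is therefore absorbed for small $\epsilon_0$. For the second term, $h\|v\|^2$, we split space into three parts using a large $\lambda$ and a small $\eta$:

- The part $r\ge\lambda\sqrt h$ contributes at most $C\lambda^{-2}\mathcal N$.
- The part $r<\lambda\sqrt h$, $|f|>\eta$ contributes at most $\lambda^3\eta^{-2}h^{5/2}\mathcal N$.
- The rest has volume at most $C\Omega_\eta\lambda^3h^{3/2}$, where the solid angle $\Omega_\eta$ of $\{|f|\le\eta\}$ tends to zero with $\eta$. By the Hölder and Sobolev inequalities it contributes at most $C\Omega_\eta^{2/3}\lambda^2\mathcal N$.

Choosing $\lambda$, then $\eta$, then $h$ absorbs this term too. What remains, together with Hardy's inequality, is (9).

### 1.3. Outer region

Far from the origin we use the balance between momentum flux and dipolar force. Write $\langle O\rangle=\int d^2\rho\,\bar\psi O\psi$ at fixed $z$, and let $\|\cdot\|_\perp$ be the transverse norm. The quantity

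$$\Pi(z)=\|h\partial_z\psi\|_\perp^2-\langle H_\perp+V-E\rangle$$

satisfies $\Pi'=-\langle\partial_zV\rangle$. Its limit at infinity is $\Pi_\infty\le4h^2k$ for the solution (6), and $\Pi_\infty=h^2$ for the threshold solution.

For $z\ge Z_0>R$, with $Z_0$ large and $h$ small,

$$|V|\le5z^{-3},\qquad-\partial_zV\ge z^{-4}(f_0-C_1T),$$

where $C_1$ does not depend on $Z_0$. The second inequality holds because $-z^4\partial_zV$ is bounded, and is close to $6f_0$ for $\rho\le1$. The Schrödinger equation also gives

$$\tfrac12h^2\langle1\rangle''\ge\langle T\rangle-(5z^{-3}+Mh)\langle1\rangle .$$

Let $\zeta(z)$ rise smoothly from 0 to 1 across the slab $Z_0<z<Z_0+1$. Let $\mathcal M^2$ be the integral of $|h\nabla\psi|^2+(1+T)|\psi|^2$ over that slab. Integrating $\Pi'$ against $\zeta$, and the last inequality against $\zeta z^{-4}$, gives

$$\int\zeta z^{-4}\langle f_0-C_1T\rangle\,dz\le\Pi_\infty+C\mathcal M^2,$$

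$$\int\zeta z^{-4}\langle T\rangle\,dz\le(5Z_0^{-3}+Ch)\int\zeta z^{-4}\langle1\rangle\,dz+C\mathcal M^2 .$$

For large $Z_0$ these combine into

$$\int_{z>Z_0+1}z^{-4}|\psi|^2\le C(\Pi_\infty+\mathcal M^2). \tag{13}$$

Finally, $H_\perp-E_0\ge z^{-3}(H_\perp-E_0)\ge z^{-3}(T-E_0)$. Moreover $T-E_0+z^3V\ge0$, since $z^3V\ge-5$ everywhere and $z^3V\ge f_0$ where $T\le6$. Hence

$$H_\perp+V-E_0\ge0\qquad(z\ge Z_0). \tag{14}$$

## 2. Results and discussion

The main results are the following. As $h=(a_{\rm ho}/a_{\rm dd})^{2/5}\to0$, uniformly under the conditions (5),

$$P^{\rm B,F}\le k\,e^{-(c-o(1))/h},\qquad\beta^{\rm B,F}\le e^{-(c-o(1))/h}, \tag{15}$$

$$-h\ln\beta^{\rm B}\to c, \tag{16}$$

$$|S_0^{\rm B}+S_0^{\rm F}|\le k\,e^{-(c_{\rm x}-o(1))/h}. \tag{17}$$

The exponent $c$ depends only on $Q$ and $\nu$. Its extreme values are given in table 1. The two constants that appear there satisfy

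$$c_{\rm rot}\ge2^{1/10}c_{\rm st},\qquad c_{\rm rot}>6.5. \tag{18}$$

**Table 1.** The exponent $c$ at equal $d$ and equal largest trap frequency $\omega$. The quasi-2D entries refer to the minimal action. The numerical value 5.86 is from Büchler *et al* (2007).

| Trap | Polarization | $c$ |
|---|---|---|
| Quasi-2D | static, normal to the plane | $c_{\rm st}\approx5.86$ |
| Quasi-2D | any $Q$ | $\le c_{\rm st}$ |
| Tube, any $\nu$ | static, along $x$ | $c_{\rm st}$ |
| Tube, any $\nu$ | static, any direction | $\le c_{\rm st}$ |
| Tube, $\nu=1$ | rotating about the axis | $c_{\rm rot}>6.5$ |
| Tube, any $\nu$ | any $Q$ | $\le f_0^{2/5}c_{\rm rot}\le c_{\rm rot}$ |

### 2.1. Suppression of reactions

Fix a small $\delta$ and a large $Z$, and let $D^Z=\min(D_+^Z,D_-^Z)$. By section 1.1 there is a smooth cutoff $\chi$ that equals 1 on a neighbourhood $U$ of $K_0$ and is supported in $B(R)$ where $D^Z>A-\delta$. Let $\chi_1$ be a cutoff supported in $U$ and equal to 1 near $K_0$.

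We use (8) with

$$\Phi=(1-\delta)\min(D^Z,A-\delta)-\kappa\chi_1,$$

where $\kappa>0$ is small enough to respect the gradient condition. We choose $\zeta$ to differ from 1 only where $\chi_1=1$ or $|z|>Z$, and to vanish for $|z|>Z+1$.

Let $X$ be the norm of $\psi$ on $Z<|z|<Z+1$, let $Y$ be its norm on $U$, and put $\Phi_1=(1-\delta)(A-\delta)$. The right side of (8) is at most $C(X+e^{(\Phi_1-\kappa)/h}Y)^2$. Since $\Phi=\Phi_1$ wherever $\nabla\chi\ne0$,

$$\|L(\chi\psi)\|\le C\left(e^{-\Phi_1/h}X+e^{-\kappa/h}Y\right). \tag{19}$$

Green's formula gives $h^2J\le\|\chi\psi\|\,\|L(\chi\psi)\|$, and (4) and (5) give $b^2\le h^{-N}J$. Inserting both in (9) with $\epsilon=0$, we find

$$Y\le\|\chi\psi\|\le h^{-N}\|L(\chi\psi)\|.$$

The last term of (19) can thus be absorbed, which leaves

$$Y\le h^{-N}e^{-\Phi_1/h}X,\qquad J\le h^{-N}e^{-2\Phi_1/h}X^2. \tag{20}$$

The right side of (8) is now at most $CX^2$. On the slab that defines $\mathcal M$, the weight $\Phi$ has a positive lower bound, so $\mathcal M$ is exponentially smaller than $X$. Equation (13) and inversion symmetry then give $X^2\le C\Pi_\infty$. Since $\delta$ is arbitrary, (20) proves (15).

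### 2.2. Boson fermionization

The current $\mathbf j=\psi^{\rm B}\nabla\psi^{\rm F}-\psi^{\rm F}\nabla\psi^{\rm B}$ has zero divergence. By (6), its flux at $z=+\infty$ is $-2i(S_0^{\rm B}+S_0^{\rm F})$.

Let $\Xi$ be a Lipschitz function of $D_+^Z$ that equals 1 below $c_{\rm x}/2-3\delta$ and 0 above $c_{\rm x}/2-2\delta$. It equals 1 for $z\ge Z$, and it vanishes near $K_0$ and for $z\le-Z$. The flux therefore equals $\int\nabla\Xi\cdot\mathbf j$.

For large $Z$ we have $D_+^Z+D_-^Z\ge c_{\rm x}-\delta$. Where $\nabla\Xi\ne0$, the weight of section 2.1 then satisfies $\Phi\ge c_{\rm x}/2-C\delta$, and $|\nabla\Xi|\le C\sqrt{W_0}$. The Cauchy–Schwarz inequality, (8) and $X^2\le Ch^2k$ give (17).

The relation $S^{\rm B}=-S^{\rm F}$ seen numerically by Simoni *et al* (2015) thus holds with exponential accuracy. The two terms in the definition of $c_{\rm x}$ correspond to exchange through the inner region and around it.

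### 2.3. Exact exponent for bosons

To prove (16), suppose that the bosonic threshold solution has $J\le e^{-2(A+\eta)/h}$ along a sequence $h\to0$, for some $\eta>0$. We derive a contradiction.

Let $u={\rm Re}\,\psi$, which solves $Lu=0$, and define its local exponent

$$\sigma(\mathbf r)=\liminf_{h\to0,\ \mathbf r'\to\mathbf r}\left[-h\ln|u(\mathbf r')|\right].$$

Define $\sigma_-\ge\sigma$ in the same way from $u_-$. Both functions are lower semicontinuous. They also govern local $L^2$ norms, because interior elliptic estimates cost only powers of $h$. By (20), $\sigma\ge A$ on $K_0$. Three rules apply.

**(a)** If $W_0>0$ and $|\nabla\Phi|^2\le(1-\delta)W_0$ on a compact region, then $\sigma_--\Phi$ attains its minimum on the boundary. This is (8) with $\nabla\zeta$ supported near the boundary.

**(b)** Let $\tau=\sigma+\epsilon r^2/2$ with $\epsilon\le\epsilon_0$, and let $K\subset B(R)$ be a compact neighbourhood of the origin. Then $\inf_K\tau\ge\min(A+\eta,\min_{\partial K}\tau)$. This is (9) applied to $\chi u$, with $\chi=1$ on $K$ and $\nabla\chi$ supported near $\partial K$.

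**(c)** Let $0<W_0\le\kappa^2$ on a closed ball of radius $s$ and centre $\mathbf r'$, with $\mathbf r$ in its interior. If $\sigma_->\sigma(\mathbf r)+\kappa s$ on the ball, then $\sigma(\mathbf r')\le\sigma(\mathbf r)+\kappa s$.

To prove (c), let $m_-$ be the maximum of $u_-$ on the ball. The function $u+m_-$ is nonnegative and satisfies $h^2\Delta(u+m_-)\le(\kappa^2+o(1))(u+m_-)$. Its spherical means about $\mathbf r'$ are therefore at most $e^{(\kappa s+o(1))/h}$ times its central value. Since $|u|$ is subharmonic, its values near $\mathbf r$ are bounded by a constant times its mean over the ball, and hence by $e^{(\kappa s+o(1))/h}(|u(\mathbf r')|+2m_-)$. This gives (c).

*The negative part is small.* Put $n(z)=\|u_-\|_\perp$. For $z\ge Z_0$, equation (14) gives

$$\tfrac12h^2(n^2)''=\|h\partial_zu_-\|_\perp^2+\int d^2\rho\ u_-(H_\perp+V-E_0)u_-\ge h^2n'^2,$$

so $n$ is convex. Since $u/z\to\phi_0>0$, we have $n=o(z)$, and so $n$ is nonincreasing.

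In Agmon's identity for $u_-$ we may therefore drop the cutoff at large $|z|$, provided $\Phi$ is constant there. The surface term it leaves, $h^2\Theta^2nn'$, is not positive. Take $\Phi=(1-\delta)\min(D(\cdot,K_0),s_0)$, where $s_0>0$ is the least action from $K_0$ to $r=R$. With $\nabla\zeta$ supported close to $K_0$, we obtain for small $h$

$$\sigma_-\ge A\ \text{ everywhere},\qquad\sigma_-\ge A+s_0\ \text{ on }r=R,\qquad n\le e^{-A/h}\ \text{ for }z\ge Z_0+1. \tag{21}$$

*The positive part reaches the inner region.* For $z\ge Z_0+1$ set

$$g(z)=\int d^2\rho\,\phi_0u+2e^{-A/h}.$$

By (21), $g\ge\int d^2\rho\,\phi_0|u|$, so the bound on $|V|$ gives $h^2g''\le5z^{-3}g$. The function $F=\exp(5/h\sqrt z)$ satisfies the opposite inequality. Hence $g'F-gF'$ is nonincreasing, and its limit is 1. Integrating $(g/F)'\ge F^{-2}$ over a unit interval gives

$$g(z)\ge\exp\left(-\frac{10}{h\sqrt{z-1}}\right),\qquad z\ge Z_0+2 .$$

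Now $X$ is bounded and $\phi_0$ is a Gaussian of width $\sqrt h$. For large $Z$ there is thus a point $\mathbf r_Z$ with $Z\le z\le Z+1$, $\rho=O(Z^{-1/4})$ and $\sigma(\mathbf r_Z)=O(Z^{-1/2})$. Joining this point to the axis shows that $\sigma(\mathbf r_Z)+D(\mathbf r_Z,I)\le A+o(1)$ as $Z\to\infty$.

Let $K$ be any compact neighbourhood of $I\cup\{0\}$. Then $D(\partial K,I)>0$. For large $Z$, a nearly minimal path from $\mathbf r_Z$ therefore meets $\partial K$ while $\sigma(\mathbf r_Z)$ plus its action is still below $A$. Since $\sigma_-\ge A$, rule (c) applies in small steps along this path, and

$$\min_{\partial K}\sigma<A. \tag{22}$$

*The contradiction.* Rule (b) with $K=B(r_0)$ and $\epsilon=\epsilon_0$ gives $\sigma\ge A+\eta_1$ for $r\le2r_1$, with some $r_1>0$ and $0<\eta_1\le\eta$.

Consider $w=W_0/r^2$ on the shell $r_1\le r\le R$. Where $w=0$ we have $\mathbf r\cdot\nabla w=5T/r^2>0$. By compactness there are $w_0,\lambda,\kappa>0$ such that

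$$\mathbf r\cdot\nabla w>0,\qquad|\mathbf r-\lambda\nabla w|^2\le(1-3\kappa)r^2\qquad\text{wherever }|w|\le w_0 .$$

Choose $\epsilon\le\epsilon_0$ so small that $2\epsilon^2\le w_0$, that $\epsilon R^2/2+2\lambda\epsilon^3<\min(\eta_1,s_0)$, and that the sets

$$K_j=B(r_1)\cup\{r\le R,\ w\le(1-j\kappa)\epsilon^2\},\qquad j=1,2,$$

do not meet $r=R$. By (22), $m\equiv\inf_{K_1}\tau<A+\epsilon R^2/2$. By (b) this infimum is attained at a point $\mathbf r_*\in\partial K_1$. The bound on $\sigma$ near the origin forces $r_*>2r_1$, so $w(\mathbf r_*)=(1-\kappa)\epsilon^2$.

Apply (a) on the closure of $B(R)\setminus K_2$, with

$$\Phi=-\epsilon r^2/2+\lambda\epsilon\min(w,2\epsilon^2).$$

The gradient condition holds there. Where $w<2\epsilon^2$ we have $|\nabla\Phi|^2\le(1-3\kappa)\epsilon^2r^2$ and $W_0\ge(1-2\kappa)\epsilon^2r^2$. Elsewhere $|\nabla\Phi|^2\le W_0/2$.

On the part of the boundary where $w=(1-2\kappa)\epsilon^2$, we have $\sigma_--\Phi\ge m-\lambda(1-2\kappa)\epsilon^3$. On $r=r_1$ and $r=R$, our choice of $\epsilon$ gives $\sigma_--\Phi>m$. Evaluating at $\mathbf r_*$, we conclude that

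$$\sigma_-(\mathbf r_*)\ge\sigma(\mathbf r_*)+\lambda\kappa\epsilon^3 .$$

Rule (c) is therefore available at $\mathbf r_*$. Move radially inward by a small distance $s$, which keeps the point in $K_1$. Then $\sigma$ rises by at most $s\epsilon r_*\sqrt{1-\kappa}+o(s)$, while $\epsilon r^2/2$ falls by $s\epsilon r_*+o(s)$. Hence $\tau$ drops below its infimum $m$, which is impossible. Together with (15), this proves (16).

### 2.4. Static dipoles and quasi-2D confinement

It remains to compare the actions. For $0\le\theta\le\pi/2$ consider the planar potentials

$$W_p=r^2\sin^2\theta+\frac{2(1-p\sin^2\theta)}{r^3},$$

and let $A_p$ be the least action from infinity to $\{W_p\le0\}$. We define $c_{\rm st}=2A_3$ and $c_{\rm rot}=2A_{3/2}$. The first is the instanton action in (1).

For static dipoles along $x$, the plane $y=0$ carries exactly $W_3$. Conversely, the map $(x,y,z)\mapsto(|x|,0,\sqrt{y^2+z^2})$ increases neither lengths nor $W_0$. Hence $c=c_{\rm st}$ for every $0\le\nu\le1$, and the second direction of confinement has no effect on the exponent.

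For static dipoles at an angle $\vartheta\le\pi/2$ to the axis, use paths in the plane of $\hat n$ and $\hat z$, with $\theta$ measured from the axis. There $f=1-3\cos^2(\vartheta-\theta)$ and $T\le r^2\sin^2\theta$. Thus $W_0(r,\theta)\le W_3(r,\theta)$ for $\theta\le\vartheta$, and $W_0(r,\vartheta)\le W_3(r,\theta)$ for $\theta\ge\vartheta$. Replacing $\theta$ by $\min(\theta,\vartheta)$ along a path for $W_3$ shows that $c\le c_{\rm st}$.

For the quasi-2D trap and any $Q$, choose an in-plane unit vector $\mathbf e$ with $Q_{ee}\ge(1-Q_{xx})/2$ and $Q_{ex}\ge0$. Between $\mathbf e$ and $\hat x$, with $\theta$ measured from $\mathbf e$,

$$f\le f_1(1-3\sin^2\theta),\qquad f_1=(3Q_{xx}-1)/2\le1 .$$

If $f_1\le0$ there is no barrier. Otherwise, rescaling $r$ by $f_1^{1/5}$ gives $c\le f_1^{2/5}c_{\rm st}$. No polarization therefore improves on (1) in a pancake trap.

### 2.5. Rotating dipoles

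For rotation about the axis of a round tube, $f=1-\frac32\sin^2\theta$ and $W_0=W_{3/2}$, so $c=c_{\rm rot}$. The repulsion on the axis is the same as for static dipoles. The off-axis attraction is shared between two transverse directions, and a tube confines both of them.

This choice is optimal. For any $Q$ there is a transverse unit vector $\mathbf e$ with $Q_{ee}\ge(1-Q_{zz})/2$ and $Q_{ez}\ge0$. Between $\hat z$ and $\mathbf e$,

$$f\le f_0\left(1-\tfrac32\sin^2\theta\right),\qquad T\le r^2\sin^2\theta .$$

Rescaling $r$ gives $c\le f_0^{2/5}c_{\rm rot}$, and $f_0=1-3Q_{zz}\le1$.

To obtain the first inequality in (18), map $(r',\theta')$ to $r=2^{1/5}r'$ and $\sin\theta=\sin\theta'/\sqrt2$. Then $W_3(r,\theta)=2^{-3/5}W_{3/2}(r',\theta')$, and lengths grow by at most $2^{1/5}$. Therefore $A_3\le2^{-1/10}A_{3/2}$. The gain is strict, and this does not rely on the numerical value of $c_{\rm st}$.

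For the second inequality put $\xi=3^{1/10}r^{-1/2}$ and $s=\frac32\sin^2\theta$. The element of action becomes

$$2\sqrt2\,3^{-1/10}\sqrt{1-s+s\xi^{-10}}\ \sqrt{d\xi^2+\xi^2d\theta^2/4}.$$

On the sector $\xi\le\xi_0$, $\theta\le\pi/2\alpha$ consider

$$\Psi=(\xi_0-\xi)\cos\alpha\theta,\qquad\alpha=1.65,\quad\xi_0=1.284 .$$

In this sector $s<0.996$, so a path must leave it before reaching $I$. In doing so, $\Psi$ falls from $\xi_0$ to 0. The action is thus at least $2\sqrt2\,3^{-1/10}\xi_0$, provided that

$$(\partial_\xi\Psi)^2+4\xi^{-2}(\partial_\theta\Psi)^2\le1-s+s\xi^{-10}.$$

With $t=s/\sin^2\alpha\theta$, this condition reads

$$\xi_0\le\xi+\frac1{3.3}\sqrt{(1-t)\xi^2+t\xi^{-8}}. \tag{23}$$

As $\theta$ crosses the sector, $t$ increases from $3/2\alpha^2>0.55$ to a value below 1. The radicand is linear in $t$, so it suffices to check $t=1$ and $t=0.55$. We use the inequality $a_1\xi+a_2\xi^{-4}\ge\frac54(4a_1^4a_2)^{1/5}$.

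- For $t=1$, take $a_1=1$ and $a_2=1/3.3$. The right side of (23) is at least 1.299.
- For $t=0.55$, note that $0.35^2/0.45+0.632^2/0.55<1$. By the Cauchy–Schwarz inequality the square root is at least $0.35\,\xi+0.632\,\xi^{-4}$. With $a_1=1+0.35/3.3$ and $a_2=0.632/3.3$, the right side is at least 1.2846.

Both values exceed $\xi_0$, and so

$$c_{\rm rot}\ge4\sqrt2\,3^{-1/10}\times1.284>6.5 .$$

The sector lies in $z>0$, so a path joining the two ends of the tube pays this action once on each side. Hence $c_{\rm x}>6.5$ as well.

Relative to (1), the leading exponential is smaller by a factor of at least about $\exp[0.64\,(a_{\rm dd}/a_{\rm ho})^{2/5}]$. Since $1/h\propto\omega^{1/5}$, static dipoles would need a trap frequency nearly 1.7 times higher to match this bound.

### 2.6. Dependence on the dipole orientation near the magic angle

The exponent takes a closed form when static dipoles in the $xz$ plane approach the magic angle, $f_0=1-3\cos^2\vartheta\to0^+$. Taylor expansion in $\rho/z$ gives, uniformly for $z>0$,

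$$W_0=T+\frac{2f_0}{z^3}-\frac{2g_1x}{z^4}+O(\rho^2z^{-5}),\qquad g_1=3\sin2\vartheta\to\sqrt8 .$$

Let $z_0=(4/f_0)^{1/5}$, which diverges in this limit. For $z\ge z_0/2$ the remainder is $o(T)$. Minimizing over $x$ and $y$ gives

$$W_0\ge2f_0z^{-3}-(8+o(1))z^{-8}.$$

The curve $x=g_1z^{-4}$, $y=0$ attains this bound to the same accuracy, and its slope tends to zero. The upper and lower bounds on the action therefore agree, and

$$c\simeq2\int_{z_0}^\infty\sqrt{\frac{2f_0}{z^3}-\frac8{z^8}}\ dz=\frac{2^{13/10}}5\,{\rm B}\!\left(\tfrac1{10},\tfrac32\right)f_0^{3/5}\approx4.65\,f_0^{3/5}, \tag{24}$$

where B is Euler's beta function. Protection against reactions thus persists at every angle above the magic one, and vanishes there with a $3/5$ power law.

## 3. Conclusions

We have bounded the reactive loss of confined polar molecules by a minimal action, for both statistics and for a wide class of absorbing short-range conditions. For bosons at threshold the bound gives the exact exponent. The same estimates show that boson fermionization is exponentially accurate.

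Static dipoles in a tube reach at best the quasi-2D exponent $c\approx5.86$. Dipoles rotating about the axis of a round tube reach $c>6.5$. This is the largest exponent available to the Hamiltonian (2) at given $d$ and $\omega$.

The results have three limitations. They are asymptotic in $a_{\rm dd}/a_{\rm ho}$ and do not fix prefactors or finite-energy corrections, which can matter at experimental parameters. For fermions, and above threshold, we have proved only the upper bound on the loss. Finally, rotating dipoles are described by their time-averaged interaction, so transitions induced by the drive are not included. Estimating those transitions is the natural next step towards an experimental test.
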